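\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\house}[1]{\overline{\left|#1\right|}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gal}{Gal}

\title[Parameters in the classification of small cyclotomic integers]
{On the number of parameters in the classification of small cyclotomic integers}
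\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R18; secondary 11R06, 42A05, 52C35}
\keywords{Cyclotomic integers, house, order type, Camion basis}

\begin{document}

\begin{abstract}
Bajpai, Das, Kedlaya, and Mello proved that the cyclotomic integers of house at most $\sqrt C$ are the values at roots of unity of finitely many polynomials. Their proof allows $C^{1+o(1)}$ variables. We show that $\frac4\pi\sqrt C$ variables suffice, over the cyclotomic closure of any number field, and that more than $\frac3{\sqrt8}\sqrt C-2$ are needed. We deduce that the set of houses has order type $\omega^\omega$ and that the least element of its $k$-th derived set grows linearly in $k$. We also extend the classification, again with the optimal order of magnitude for the number of variables, to all algebraic integers of bounded degree over the maximal cyclotomic field. The main tool is a coefficient inequality for Laurent polynomials, which comes from a simplicial chamber of a hyperplane arrangement.
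\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{house} $\house{\alpha}$ of an algebraic number $\alpha$ is the largest modulus of a conjugate of $\alpha$; its square is called the \emph{castle} in \cite{BDKLLLM}. In response to questions of Robinson \cite{robinson}, Cassels \cite{cassels} showed that the cyclotomic integers of castle at most $5$ form, up to multiplication by roots of unity, three one-parameter families and a finite set. That set was determined in \cite{BDKLLLM}. Here we ask how many parameters are needed as the bound on the castle grows.

Write $\mu$ for the group of roots of unity, and put $K^{\cycl}=K(\mu)$ for a number field $K$. Our starting point is \cite[Theorems~1.2 and~1.3]{BDKM}.

\begin{theorem}[Bajpai--Das--Kedlaya--Mello]\label{T:BDKM}
Let $C>0$. There are finitely many polynomials $P_i(z_1,\dots,z_{n_i})$ over $\ZZ[\mu]$ such that
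\begin{equation}\label{eq:class}
\{\alpha\in\ZZ[\mu]:\house{\alpha}^2\le C\}=\bigcup_i P_i(\mu^{n_i}).
\end{equation}
Moreover, the set $\HH$ of houses of nonzero cyclotomic integers is well-ordered.
\end{theorem}

Let $d(C)$ be the least value of $\max_i n_i$ over all families satisfying \eqref{eq:class}. The proof in \cite{BDKM} starts from Loxton's theorem \cite{loxton} and gives $d(C)\le C^{1+o(1)}$. Counting the terms of the $P_i$ with Parseval's identity improves this to $d(C)\le C$. Counting terms cannot give a smaller order of magnitude, since the Rudin--Shapiro polynomial with $N$ terms is bounded by $\sqrt{2N}$ on the unit circle. Our main result is that the true order is $\sqrt C$.

\begin{theorem}\label{T:main}
\begin{enumerate}
\item[(a)] For every $C>0$,
\[
\frac{3}{\sqrt8}\sqrt C-2<d(C)\le\frac4\pi\sqrt C,
\]
and $d(C)/\sqrt C$ converges as $C\to\infty$.
\item[(b)] We have $d(C)=1,2,3$ on the intervals $[1,4)$, $[4,8)$, $[8,9+4\sqrt2)$ respectively, and $d(9+4\sqrt2)=4$.
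\end{enumerate}
\end{theorem}

The constants in (a) are $1.060\ldots$ and $1.273\ldots$; we do not determine the limit (see \S\ref{sec:remarks}). One variable accounts for multiplication by roots of unity, so (b) says that one-parameter families like those of Cassels suffice precisely when $C<8$. Part (a) also shows that the $N$-th cyclotomic field contains $O_C(N^{4\sqrt C/\pi})$ integers of castle at most $C$ (Corollary~\ref{C:count}).

Our second result refines the well-ordering of $\HH$, a property which Mazur, Rubin, and Shlapentokh \cite{MRS} have recently applied to undecidability. For $W\subset\RR$, let $W^{(0)}$ be the closure of $W$ and let $W^{(k+1)}$ be the set of limit points of $W^{(k)}$. Put
\[
\kappa_n=2\sqrt2\,q+r\qquad\text{for } n=3q+r,\quad r\in\{0,1,2\}.
\]

\begin{theorem}\label{T:order}
\begin{enumerate}
\item[(a)] The limit points of $\HH$ are exactly the houses (Definition~\ref{D:rank}) of the Laurent polynomials over $\ZZ[\mu]$ with at least two terms. They are all algebraic.
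\item[(b)] For $k\ge1$ the set $\HH^{(k)}$ is nonempty, and its least element $t_k$ satisfies
\[
\frac\pi4(k+1)\le t_k\le\kappa_{k+1}.
\]
Moreover $t_1=2$, $t_2=2\sqrt2$, and $t_3=1+2\sqrt2$.
\item[(c)] The order type of $\HH$ is $\omega^\omega$, and $t_k$ is the supremum of its first $\omega^k$ elements.
\end{enumerate}
\end{theorem}

The value $t_1=2$ is classical. Instances of (a) appear in Cassels's theorem and in Calegari's limit point $(97+26\sqrt{13})/27$ of castles (see \cite[\S1]{BDKM}), which is the squared house of $1+z-z^3$. For the mean square of the conjugates in place of the house, the derived sets and the order type were found by McKee, Oh, and Smyth \cite{MOS}.

The results of \cite{BDKM} extend to $K^{\cycl}$ for a fixed number field $K$. So do ours, with the same constants for every $K$; see Theorem~\ref{T:adelic} and Corollary~\ref{C:K}. We can also treat all fields of a given degree at once.

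\begin{theorem}\label{T:degree}
Let $\mathcal A_D$ be the set of algebraic integers of degree at most $D$ over $\QQ^{\cycl}$.
\begin{enumerate}
\item[(a)] For $C>0$ there are finitely many $F_i\in\ZZ[\mu][z_1^{\pm1},\dots,z_{n_i}^{\pm1}][X]$, monic of degree at most $D$ in $X$, with
\[
n_i\le\frac4\pi\bigl((1+\sqrt C)^D-1\bigr),
\]
such that the elements of $\mathcal A_D$ of castle at most $C$ are exactly the roots of the polynomials $F_i(\zeta;X)$ with $\zeta\in\mu^{n_i}$. Every finite monic family with this set of roots has $\max_i n_i>\frac3{\sqrt8}C^{D/2}-2$.
\item[(b)] The houses of the elements of $\mathcal A_D$ form a well-ordered set of type $\omega^\omega$.
\end{enumerate}
\end{theorem}

In particular, the gap above $C$ in the castles of integers of $K^{\cycl}$ \cite[Theorem~4.7]{BDKM} has length bounded below in terms of $C$ and $[K:\QQ]$ alone.

The new ingredient is Theorem~\ref{T:visser}, a version in several variables of Visser's inequality $|c_0|+|c_n|\le\max_{|z|=1}|c_0+\dots+c_nz^n|$ \cite{visser}. It rests on a theorem of Camion \cite{camion} and Shannon \cite{shannon} about simplicial chambers, and on Bohr's device \cite{bohr} of isolating the linear part of a power series. We combine it with the descent to torsion cosets used in \cite{BDKM}.

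\section{Camion's theorem and a coefficient inequality}\label{sec:camion}

We show in this section that the house of a Laurent polynomial with algebraic integer coefficients grows at least linearly with the dimension of its Newton polytope. We regard $\Qbar$ as a subfield of $\CC$ and write $\TT$ for the unit circle.

\begin{definition}\label{D:rank}
The \emph{rank} of a finite set $A\subset\ZZ^m$ is the largest size of an affinely independent subset. For a complex Laurent polynomial $P=\sum c_az^a$, let $\rk P$ be the rank of its support, and let $\|P\|=\max_{\TT^m}|P|$. If the coefficients are algebraic, the \emph{house} of $P$ is
\[
\house{P}=\max\{\|\sigma P\|:\sigma\in\Gal(\Qbar/\QQ)\}.
\]
\end{definition}

We include the known nearest-vertex proof of the next result.

\begin{theorem}[Camion, Shannon]\label{T:camion}
Let $A$ be a finite set of nonzero vectors spanning a real vector space $V$ of dimension $n\ge1$. There are a basis $B\subset A$ and signs $\epsilon_a$, $a\in A$, such that every $\epsilon_aa$ is a nonnegative linear combination of the $\epsilon_bb$, $b\in B$.
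\end{theorem}

\begin{proof}
View $A$ as a set of linear forms on $W=V^*$. Call a line through $0$ in $W$ an \emph{edge} if the elements of $A$ vanishing on it span a space of dimension $n-1$. There are finitely many edges. Let $\ell\in V$ vanish on none of them, and call $w$ a \emph{vertex} if it lies on an edge and $\ell(w)=1$.

We claim that there are vertices $w_1,\dots,w_n$ and elements $b_1,\dots,b_n\in A$ such that $b_i(w_j)=0$ if and only if $i\ne j$, and such that no $a\in A$ takes both a positive and a negative value on the $w_j$. This suffices: we have $a=\sum_i (a(w_i)/b_i(w_i))\,b_i$, and we let $\epsilon_a$ be the common sign of the nonzero $a(w_i)$.

The claim is clear for $n=1$. For $n>1$, fix $b_n\in A$ and put $W'=\ker b_n$. Extending $b_n$ to a basis inside $A$ shows that some vertex lies outside $W'$. Among such vertices choose $w_n$ with $|b_n(w_n)|$ minimal, and let $A'=\{a\in A:a(w_n)=0\}$. Since $W=W'\oplus\RR w_n$, restriction identifies the span of $A'$ with the dual of $W'$. Every edge for $A'$ in $W'$ is an edge for $A$. Induction therefore gives vertices $w_i\in W'$ and elements $b_i\in A'$ for $i<n$. The vanishing conditions hold, and so does the sign condition for $a\in A'$.

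If the sign condition fails for some $a\notin A'$, then $a(w_i)a(w_n)<0$ for some $i<n$. So $a$ vanishes at an interior point $w$ of the segment $[w_i,w_n]$. The forms $a$ and $b_j$ ($j\ne i,n$) are independent and vanish at $w$, so $w$ is a vertex. But $0<|b_n(w)|<|b_n(w_n)|$, a contradiction.
\end{proof}

The signs in Theorem~\ref{T:camion} cost nothing once we take real parts.

\begin{lemma}\label{L:real}
Let $P=\sum_{a\in A}c_az^a$ with $A\subset\ZZ^m$ finite. Let $B\subset A$ be linearly independent, and let $\Lambda$ be the group it generates. Choose signs $\epsilon_a$ for $a\in A\cap\Lambda$, and define $\nu(a)\in\ZZ^B$ by $\epsilon_aa=\sum_b\nu_b(a)\epsilon_bb$. Put
\[
G(x)=\sum_{a\in A\cap\Lambda}c'_ax^{\nu(a)},
\]
where $c'_a=c_a$ if $\epsilon_a=1$ and $c'_a=\overline{c_a}$ otherwise. Then $|\re G|\le\|P\|$ on $\TT^B$.
\end{lemma}

\begin{proof}
The polynomial $P_\Lambda=\sum_{a\in A\cap\Lambda}c_az^a$ is the average of the translates of $P$ by the annihilator of $\Lambda$ in $\TT^m$. Hence $\|P_\Lambda\|\le\|P\|$. The map $z\mapsto x=(z^{\epsilon_bb})_b$ from $\TT^m$ to $\TT^B$ is surjective, and $\re P_\Lambda(z)=\re G(x)$.
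\end{proof}

\begin{theorem}\label{T:visser}
Every finite set $A\subset\ZZ^m$ of rank $n\ge1$ has a subset $B$ with $n$ elements such that
\[
\sum_{b\in B}|c_b|\le\frac4\pi\|P\|
\]
for every complex Laurent polynomial $P=\sum_{a\in A}c_az^a$.
\end{theorem}

\begin{proof}
Multiplying $P$ by a new variable, we may assume that $A\subset\{1\}\times\ZZ^m$. Then $A$ spans a vector space of dimension $n$, and no two elements of $A$ are proportional. Take $B$ and the signs from Theorem~\ref{T:camion}, and form $G$ as in Lemma~\ref{L:real}. Each $\nu(a)$ is a nonzero vector of nonnegative integers. Its entries sum to $1$ only if $a$ is proportional to an element of $B$, that is, only if $a\in B$. So $G$ is an ordinary polynomial whose linear part is $\sum_{b\in B}c'_bx_b$.

Choose $u\in\TT^B$ with $c'_bu_b=|c_b|$ for all $b$. The coefficient of $t$ in the polynomial $G(tu)$ is $\sum_b|c_b|$. Hence
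\[
\sum_{b\in B}|c_b|=\frac1\pi\int_0^{2\pi}\re G(e^{i\theta}u)\cos\theta\,d\theta
\le\frac{\|P\|}\pi\int_0^{2\pi}|\cos\theta|\,d\theta=\frac4\pi\|P\|.\qedhere
\]
\end{proof}

To get sharp bounds in small rank we need an elementary estimate.

\begin{lemma}\label{L:binomials}
For complex numbers $p_1,q_1,\dots,p_k,q_k$,
\[
\max_{u\in\TT}\sum_{j=1}^k|p_j+q_ju|\ge\frac1{k\sin(\pi/2k)}\sum_{j=1}^k(|p_j|+|q_j|).
\]
\end{lemma}

\begin{proof}
Put $r_j=|p_j|+|q_j|$. For suitable $\theta_j$ we have $|p_j+q_je^{2i\theta}|\ge r_j|\cos(\theta-\theta_j)|$. Let $f(\theta)=\sum_j r_j|\cos(\theta-\theta_j)|$ and $R=\max f$. The zeros of the cosines cut $\RR/\pi\ZZ$ into $k$ arcs, of lengths $l_1,\dots,l_k\ge0$. On each arc $f$ equals a function $\sum_j\pm r_j\cos(\theta-\theta_j)$, which is a sinusoid of amplitude at most $R$. By concavity of the sine,
\[
2\sum_jr_j=\int_0^\pi f\le\sum_j2R\sin(l_j/2)\le2kR\sin(\pi/2k).\qedhere
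\]
\end{proof}

\begin{lemma}\label{L:small}
Let $1\le n\le4$, and let $A\subset\ZZ^m$ be finite of rank at least $n$. There are weights $w_a\ge0$ with $\sum w_a\ge\kappa_n$ such that $\sum w_a|c_a|\le\|P\|$ for every complex $P=\sum_{a\in A}c_az^a$.
\end{lemma}

\begin{proof}
Again assume $A\subset\{1\}\times\ZZ^m$. Let $V$ be the span of $n$ independent elements of $A$. Choose a basis $B\subset A\cap V$ of $V$ whose determinant has maximal modulus, and let $\Lambda$ be the group it generates. Consider the integer matrix whose rows are the $B$-coordinates of the elements of $E=(A\cap\Lambda)\setminus B$. By maximality, all its minors lie in $\{0,\pm1\}$.

Each row sums to $1$ and is not a standard basis vector. As $n\le4$, it has exactly three nonzero entries. The $2\times2$ minors show that two rows agree, up to a common sign, on the intersection of their supports. In particular, distinct rows have distinct supports. If there were three rows, then $n=4$, and after permuting columns and changing signs of rows they would read
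\[
(0,\beta,\gamma,1),\qquad(\alpha,0,\gamma,1),\qquad(\alpha,\beta,0,1)
\]
with $\alpha,\beta,\gamma\in\{\pm1\}$. This gives the minor $2\alpha\beta\gamma$, which is impossible. Thus $\#E\le2$.

If $E$ is empty, Lemma~\ref{L:real} lets us take weight $1$ on $B$, for a total of $n\ge\kappa_n$. Otherwise we can choose the signs in that lemma so that
\[
G=g_1x_1+g_2x_2+g_3x_3+g_4x_4+g_5x_1x_2x_3+g_6x_1x_2x_4,
\]
where $g_6$ is absent if $\#E=1$, and $g_4,g_6$ are absent if $n=3$. Substituting $x_2=u\overline{x_1}$ and maximizing over $x_1,x_3,x_4$, we get
\[
\|P\|\ge\max_{u\in\TT}\bigl(|\overline{g_1}+g_2u|+|g_3+g_5u|+|g_4+g_6u|\bigr).
\]
If $\#E=1$, Lemma~\ref{L:binomials} with $k=2$ gives weight $1/\sqrt2$ to $g_1,g_2,g_3,g_5$, and $g_4$ (if present) has weight $1$. The total is $\kappa_n$. If $\#E=2$, the lemma with $k=3$ gives weight $2/3$ to all six coefficients, for a total of $4>\kappa_4$.
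\end{proof}

We now pass to algebraic coefficients. Absolute values are normalized to extend the usual ones on $\QQ$. For $P$ over a number field $L$ and a place $v$ of $L$, let $\|P\|_v=\|\sigma P\|$ if $v$ comes from $\sigma\colon L\to\CC$, and let $\|P\|_v=\max_a|c_a|_v$ if $v$ is finite.

\begin{cor}\label{C:rank}
Let $P\ne0$ be a Laurent polynomial over a number field $L$, and put
\[
H(P)=\prod_v\|P\|_v^{[L_v:\QQ_v]/[L:\QQ]}.
\]
Then $H(P)\ge\frac\pi4\rk P$, and $H(P)\ge\kappa_n$ for $1\le n\le\min(4,\rk P)$. If the coefficients are algebraic integers, the same bounds hold for $\house{P}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:visser} or Lemma~\ref{L:small} to the support of $P$. In either case we get weights $w_a\ge0$ depending only on the support, whose sum $W$ is at least the asserted bound, with $\|P\|_v\ge\sum w_a|c_a|_v$ at every archimedean place. At these places the inequality of means gives $\|P\|_v\ge W\prod_a|c_a|_v^{w_a/W}$. At the finite places, $\|P\|_v\ge\prod_a|c_a|_v^{w_a/W}$. The product formula yields $H(P)\ge W$. For integral coefficients, $H(P)\le\house{P}$.
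\end{proof}

\section{Galois orbits of torsion points}

We next adapt the descent of \cite[Lemma~4.4]{BDKM} to roots of polynomials, and we give a criterion for bounding the number of variables from below.

\begin{definition}
Let $F\in\Qbar[z_1^{\pm1},\dots,z_n^{\pm1}][X]$ be monic of positive degree in $X$. Let $\rho(F)$ be the largest modulus of a root of $(\sigma F)(z;X)$, over all $\sigma\in\Gal(\Qbar/\QQ)$ and $z\in\TT^n$. Put
\[
V(F)=\{\rho(F(\zeta;X)):\zeta\in\mu^n\}.
\]
For a Laurent polynomial $P$ we have $\rho(X-P)=\house{P}$, and we write $V(P)$ for $V(X-P)$.

A sequence $(\zeta_k)$ in $\mu^n$ is \emph{strict} if the order of $\zeta_k^a$ tends to infinity for every nonzero $a\in\ZZ^n$. A \emph{torsion coset} is a translate of a subtorus of $\Gm^n$ by a torsion point. We always parametrize it by an isomorphism from some $\Gm^s$ whose coordinates are roots of unity times Laurent monomials.
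\end{definition}

Since $\mu^n$ is dense in $\TT^n$, we have $\sup V(F)=\rho(F)$. The next lemma uses an elementary case of Bilu's equidistribution theorem \cite{bilu}.

\begin{lemma}\label{L:limit}
If $(\zeta_k)$ is strict, then $\rho(F(\zeta_k;X))\to\rho(F)$. In particular, a nonzero Laurent polynomial over $\Qbar$ vanishes at $\zeta_k$ for only finitely many $k$.
\end{lemma}

\begin{proof}
Choose $\sigma$ and $z$ attaining $\rho(F)$, and a number field $L$ containing the coefficients of $\sigma F$. The group $\Gamma=\Gal(\Qbar/L)$ acts on a root of unity $\xi$ of order $N$ through a subgroup of $(\ZZ/N\ZZ)^\times$ of index at most $[L:\QQ]$. Expand the indicator function of this subgroup in Dirichlet characters and bound each Gauss sum by $\sqrt N$. This shows that the mean of the orbit $\Gamma\xi$ has modulus at most $[L:\QQ]\sqrt N/\varphi(N)$, which tends to $0$ as $N\to\infty$.

By Weyl's criterion, the $\Gamma$-orbits of the strict sequence $(\sigma\zeta_k)$ equidistribute in $\TT^n$. So there are $\tau_k\in\Gamma$ with $\tau_k\sigma\zeta_k\to z$. The conjugates $(\sigma F)(\tau_k\sigma\zeta_k;X)$ of $F(\zeta_k;X)$ then tend to $(\sigma F)(z;X)$, and continuity of roots finishes the proof.
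\end{proof}

\begin{lemma}\label{L:descent}
Let $F$ be as above.
\begin{enumerate}
\item[(a)] If $t<\rho(F)$, then $\{\zeta\in\mu^n:\rho(F(\zeta;X))\le t\}$ lies in a finite union of torsion cosets of dimension $n-1$. (It is empty if $n=0$.)
\item[(b)] The set $V(F)$ is well-ordered, and $V(F)^{(n+1)}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $n=0$, so let $n\ge1$. Enumerate the nonzero vectors $a_1,a_2,\dots$ of $\ZZ^n$. If (a) fails, then for each $k$ the set contains a point $\zeta_k$ with $\zeta_k^{a_j}\ne1$ for all $j\le k$. This sequence is strict, contrary to Lemma~\ref{L:limit}.

By (a), for each $t<\rho(F)$ there are finitely many parametrizations $\psi_j\colon\Gm^{n-1}\to\Gm^n$ with
\begin{equation}\label{eq:descent}
V(F)\cap[0,t]\subset\bigcup_jV(F\circ\psi_j).
\end{equation}
By induction on $n$, the right side is well-ordered and has empty $n$-th derived set. Hence $V(F)$ is well-ordered and $V(F)^{(n)}\subset\{\rho(F)\}$.
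\end{proof}

\begin{lemma}\label{L:lower}
Let $P$ be a Laurent polynomial over $\Qbar$ in $n\ge1$ variables whose exponents span $\QQ^n$. Let $G_i(y_1,\dots,y_{n_i};X)$ be finitely many monic polynomials as above. Suppose that every element of $P(\mu^n)$ is a root of some $G_i(\xi;X)$ with $\xi\in\mu^{n_i}$. Then $\max_in_i\ge n$.
\end{lemma}

\begin{proof}
Take a strict sequence $(\zeta_k)$ in $\mu^n$. After passing to a subsequence, $G_i(\xi_k;P(\zeta_k))=0$ for a fixed $i$ and some $\xi_k\in\mu^{n_i}$. Choose a torsion coset of least dimension containing $(\zeta_k,\xi_k)$ for infinitely many $k$, and keep only those $k$. Parametrize it by $(\phi,\psi)\colon\Gm^s\to\Gm^n\times\Gm^{n_i}$. By minimality, the corresponding sequence in $\mu^s$ is strict. Lemma~\ref{L:limit} shows that $G_i(\psi(x);P(\phi(x)))$ vanishes identically.

Since $(\zeta_k)$ is strict, no nontrivial character of $\Gm^n$ is constant on the image of $\phi$. So $\phi$ induces an injection on exponents, and the exponents of $P\circ\phi$ span a space of dimension $n$.

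The map $\psi$ is constant on the cosets of a subtorus $S$ of codimension at most $n_i$. On each such coset $P\circ\phi$ takes finitely many values, so it is constant. Thus every character occurring in $P\circ\phi$ is trivial on $S$, and $n\le n_i$.
\end{proof}

\section{Classification}\label{sec:class}

We now prove Theorems~\ref{T:main} and~\ref{T:order}. In this section all Laurent polynomials denoted $P$ or $Q$ have coefficients in $\ZZ[\mu]$.

Let $P$ have $m$ variables and rank $r\ge1$. Choose a basis $u_1,\dots,u_{r-1}$ of the group generated by the differences of its exponents. We can write
\begin{equation}\label{eq:normal}
P(z)=z^{a}Q(z^{u_1},\dots,z^{u_{r-1}})
\end{equation}
with $Q$ an ordinary polynomial of rank $r$. The map $z\mapsto(z^{u_j})_j$ sends $\mu^m$ onto $\mu^{r-1}$, so $V(P)=V(Q)$. Put $P^\natural=y_0Q(y_1,\dots,y_{r-1})$. This polynomial has $r$ variables and the same house as $P$. Its exponents span $\QQ^r$, and $P^\natural(\mu^r)=\mu\cdot P(\mu^m)$. For $P=0$, let $P^\natural$ be $0$, in no variables.

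\begin{lemma}\label{L:d}
We have $d(C)=\max\{\rk P:\house{P}^2\le C\}$.
\end{lemma}

\begin{proof}
Let $(P_i)$ satisfy \eqref{eq:class}. Then $\house{P_i}=\sup V(P_i)\le\sqrt C$. The family $(P_i^\natural)$ also satisfies \eqref{eq:class}, because the left side is stable under multiplication by $\mu$. This proves the inequality $\le$. Conversely, suppose $P\ne0$ and $\house{P}^2\le C$. Lemma~\ref{L:lower}, applied to $P^\natural$ and $G_i=X-P_i$, gives $\max n_i\ge\rk P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:d} and Corollary~\ref{C:rank} give $d(C)\le\frac4\pi\sqrt C$. They also give $d(C)<n$ when $1\le n\le4$ and $\sqrt C<\kappa_n$.

For the lower bounds, observe that $z_1(1+z_2+z_3-z_2z_3)$ has house
\[
\max_{z\in\TT}(|1+z|+|1-z|)=2\sqrt2.
\]
For $n=3q+r$ with $r\in\{0,1,2\}$, let $S_n$ be the sum of $q$ copies of this polynomial in disjoint sets of variables and of $r$ further variables. Its exponents generate $\ZZ^n$ and lie on an affine hyperplane missing $0$. So $\rk S_n=n$ and $\house{S_n}=\kappa_n$. Hence $d(C)\ge n$ whenever $\kappa_n\le\sqrt C$. Consequently
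\[
\sqrt C<\kappa_{d(C)+1}<\tfrac{\sqrt8}3(d(C)+2),
\]
which is the lower bound in (a). Part (b) follows as well, because $\kappa_1^2,\dots,\kappa_4^2$ are $1,4,8,9+4\sqrt2$, and $\frac4\pi\kappa_4<5$.

Finally, let $\lambda_n=\inf\{\house{P}:\rk P\ge n\}$. If $P^\natural$ and $Q^\natural$ are written in disjoint sets of variables, their sum has rank $\rk P+\rk Q$. Thus $\lambda_{m+n}\le\lambda_m+\lambda_n$. By Fekete's lemma, $\lambda_n/n$ tends to a limit $\gamma\ge\pi/4$. Since $\lambda_{d(C)}\le\sqrt C\le\lambda_{d(C)+1}$, we get $d(C)/\sqrt C\to1/\gamma$.
\end{proof}

\begin{cor}\label{C:count}
The number of $\alpha\in\ZZ[\mu_N]$ of castle at most $C$ is $O_C(N^{d(C)})$, and hence $O_C(N^{4\sqrt C/\pi})$. If $\kappa_n\le\sqrt C$ and $N$ is prime, this number is $\gg_n N^n$.
\end{cor}

\begin{proof}
Fix a family \eqref{eq:class} with all $n_i\le d(C)$. Choose a multiple $M=O_C(N)$ of $N$ such that its coefficients lie in $\ZZ[\mu_M]$. Write $\mu=\mu'\times\prod'_{p\nmid M}\mu_{p^\infty}$, where orders in $\mu'$ involve only primes dividing $M$. Let $\xi\mapsto\xi'$ be the projection to $\mu'$. The ring $\ZZ[\mu]$ is the tensor product of the rings generated by these factors.

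On $\ZZ[\mu']$ take the normalized trace to $\QQ(\mu_M)$, which kills $\mu'\setminus\mu_M$. On $\ZZ[\mu_{p^\infty}]$ take the normalized trace to $\QQ(\mu_p)$, followed by the coefficient of $1$ in the power basis given by a primitive $p$-th root of unity. The tensor product of these maps is a $\ZZ[\mu_M]$-linear projection onto $\ZZ[\mu_M]$. It sends each $\xi\in\mu$ to $0$ or $\pm\xi'$, and to $0$ unless $\xi'\in\mu_M$.

Applying it to $\alpha=P_i(\zeta)=\sum c_a\zeta^a$ gives $\alpha=\sum e_ac_a(\zeta')^a$ with $e_a\in\{0,\pm1\}$. There are $O_C(1)$ choices for $i$ and the $e_a$. Given these, $a\mapsto(\zeta')^a$ is a homomorphism to $\mu_M$ on the group generated by $\{a:e_a\ne0\}$. There are at most $M^{n_i}$ such homomorphisms, which proves the upper bound.

For the lower bound we may assume that the prime $N$ is large, and we evaluate $S_n$ on $\mu_N^n$. At all but $O_n(N^{n-1})$ points its monomials take distinct values. Every nontrivial rational linear relation among the elements of $\mu_N$ involves all $N$ of them. So among these points, the value of $S_n$ determines the values of the monomials up to a permutation, and those values determine the point.
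\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:order}]
We first show that
\begin{equation}\label{eq:derived}
\HH^{(k)}\subset\{\house{P}:\rk P\ge k+1\}\qquad(k\ge1).
\end{equation}
Let $t\in\HH^{(k)}$. Theorem~\ref{T:BDKM} with $C=(t+1)^2$ shows that $t\in V(P)^{(k)}$ for some Laurent polynomial $P$. Choose one with the fewest variables. Then $\house{P}=t$: otherwise \eqref{eq:descent}, applied with a threshold between $t$ and $\house{P}$, would give one with fewer variables. By \eqref{eq:normal} and Lemma~\ref{L:descent}(b), $V(P)^{(\rk P)}$ is empty. Hence $k<\rk P$.

(a) One inclusion is \eqref{eq:derived}. Conversely, let $P$ have at least two terms and put $t=\house{P}$. The number $t$ is first-order definable in the ordered field $\RR$, so it is algebraic by Tarski's quantifier elimination. For each $\sigma$, the function $|\sigma P|^2-t^2$ on the torus is a Laurent polynomial over $\Qbar$. It is nonzero, because $\sigma P$ is not a unit of the Laurent polynomial ring.

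Let $R\neq0$ be the product of the distinct Galois conjugates of these polynomials; it has rational coefficients. Along a strict sequence, Lemma~\ref{L:limit} gives $\house{P(\zeta_k)}\to t$, and $R(\zeta_k)\ne0$ for large $k$. For these $k$, no conjugate of $\zeta_k$ is a zero of $R$, so no conjugate of $P(\zeta_k)$ has modulus $t$. Thus $t\in\HH^{(1)}$.

(b) By \eqref{eq:derived} and Corollary~\ref{C:rank}, every element of $\HH^{(k)}$ is at least $\frac\pi4(k+1)$, and at least $\kappa_{k+1}$ if $k\le3$. It remains to show that $\kappa_n\in\HH^{(n-1)}$.

Given $s,t\in\HH$, choose cyclotomic integers with $|\alpha|=\house{\alpha}=s$ and $|\beta|=\house{\beta}=t$. Then $\alpha+\beta z$ has house $s+t$, so $s+t\in\HH^{(1)}$ by (a). Passing to closures gives $\HH^{(0)}+\HH^{(0)}\subset\HH^{(1)}$. Taking derived sets in one summand at a time, we obtain
\[
\HH^{(m-1)}+\HH^{(n-1)}\subset\HH^{(m+n-1)}\qquad(m,n\ge1).
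\]
As $1\in\HH^{(0)}$, we need only check that $2\sqrt2\in\HH^{(2)}$. Let $\xi$ have odd prime order $p$. By (a), the house of $(1+\xi)+(1-\xi)z$ lies in $\HH^{(1)}$. It is the maximum of $|1+u|+|1-u|$ over the primitive $p$-th roots of unity $u$. This is less than $2\sqrt2$, as $u\ne\pm i$, and it tends to $2\sqrt2$ as $p\to\infty$.

(c) The closure of a well-ordered set $W\subset\RR$ is well-ordered, and its increasing enumeration is a homeomorphism from an ordinal. The $k$-th derived set of an ordinal consists of the nonzero multiples of $\omega^k$ in it. Hence $W^{(k)}$ is nonempty exactly when $W$ has a bounded initial segment of type $\omega^k$, and then $\min W^{(k)}$ is the supremum of that segment. By (b), $\HH$ has such a segment for every $k$. These segments exhaust $\HH$, because $t_k\to\infty$.
\end{proof}

\section{Analogues over number fields}

We first fix a number field $K$ and allow denominators. Let $(C_v)_v$ be positive real numbers indexed by the places of $K$, almost all equal to $1$. Let $\mathcal B$ be the set of $\alpha\in K^{\cycl}$ with $|\alpha|_w\le C_v$ for all $v$ and all $w\mid v$. By \cite[Theorem~5.6]{BDKM}, there are finitely many Laurent polynomials $P_i$ over $K^{\cycl}$ with $\mathcal B=\bigcup_iP_i(\mu^{n_i})$.

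\begin{theorem}\label{T:adelic}
The $P_i$ can be chosen to be polynomials with
\[
n_i\le\frac4\pi\prod_vC_v^{[K_v:\QQ_v]/[K:\QQ]}.
\]
If $C_v=1$ at all finite places, their coefficients are algebraic integers.
\end{theorem}

\begin{proof}
Let $P=\sum c_az^a$ be a nonzero member of the family, in $m$ variables. Suppose it is defined over a number field $L$ with $K\subset L\subset K^{\cycl}$. Let $w$ be a place of $L$ above $v$, extended to $K^{\cycl}$. If $w$ is archimedean, the density of $\mu$ in $\TT$ gives $\|P\|_w\le C_v$. If $w$ is finite, take a large prime $\ell$ with $|\ell|_w=1$. Then
\[
c_a=\ell^{-m}\sum_{\zeta\in\mu_\ell^m}P(\zeta)\zeta^{-a},
\]
so again $\|P\|_w\le C_v$. This proves the last assertion. By Corollary~\ref{C:rank} it also bounds $\rk P$ by the stated quantity. Since $\mu\mathcal B=\mathcal B$, we may replace each $P_i$ by $P_i^\natural$.
\end{proof}

\begin{cor}\label{C:K}
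Theorems~\ref{T:main} and~\ref{T:order} remain true, with the same explicit constants, when $\ZZ[\mu]$ is replaced throughout by the ring of integers of $K^{\cycl}$.
\end{cor}

\begin{proof}
Theorem~\ref{T:adelic} and Lemma~\ref{L:descent}(b) supply the analogue of Theorem~\ref{T:BDKM}. The new set of houses contains $\HH$, so its $k$-th derived set contains $\kappa_{k+1}$. All other steps of the two proofs apply unchanged.
\end{proof}

We now let the field vary.

\begin{proof}[Proof of Theorem~\ref{T:degree}]
Put $h=\sqrt C$. Let $\alpha\in\mathcal A_D$ have house at most $h$, and let $f_\alpha$ be its minimal polynomial over $\QQ^{\cycl}$, of degree $e\le D$. Then $\rho(f_\alpha)=\house{\alpha}$. The coefficient of $X^{e-j}$ in $f_\alpha$ is a cyclotomic integer of house at most $\binom ejh^j$. Apply Theorem~\ref{T:BDKM} to each coefficient, using disjoint sets of variables. This gives a finite family of monic $F$ over $\ZZ[\mu]$, of degree at most $D$, such that every $f_\alpha$ equals some $F(\zeta;X)$.

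If a member has $\rho(F)>h$, replace it by its restrictions to the torsion cosets given by Lemma~\ref{L:descent}(a) with $t=h$. Every $f_\alpha$ is still represented. Each step replaces one polynomial by finitely many with fewer variables, so the process ends with a family satisfying $\rho(F_i)\le h$. All roots of all $F_i(\zeta;X)$ then lie in $\mathcal A_D$ and have house at most $h$. So this family has the required set of roots.

If $F_i$ has degree $e$, its coefficient of $X^{e-j}$ is a Laurent polynomial of house at most $\binom ejh^j$. By Corollary~\ref{C:rank}, the exponents of this coefficient span a space of dimension at most $\frac4\pi\binom ejh^j$. Summing over $1\le j\le e$, the exponents of $z$ in $F_i$ generate a group of rank at most $\frac4\pi((1+h)^D-1)$. We take the monomials in a basis of this group as new variables, which does not change the set of specializations at roots of unity.

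For the lower bound, let $(F_i)$ be any finite monic family with the required set of roots. We may assume $n=d(C^D)\ge1$. By Lemma~\ref{L:d} there is a $P$ of rank $n$ and house at most $h^D$. The $D$-th roots of the elements of $P^\natural(\mu^n)$ lie in $\mathcal A_D$ and have house at most $h$. Let $G_i$ be the monic polynomial whose roots are the $D$-th powers of the roots of $F_i$. Lemma~\ref{L:lower} gives $\max n_i\ge d(C^D)$, and Theorem~\ref{T:main} completes the proof of (a).

For (b), return to the family constructed above. The houses of the elements of $\mathcal A_D$ that are at most $h$ lie in $\bigcup_iV(F_i)$. By Lemma~\ref{L:descent}(b), this bounded set is well-ordered and has an empty derived set of finite order, so its type is less than $\omega^\omega$. The whole set of houses is therefore well-ordered of type at most $\omega^\omega$. It contains $\HH$, so equality holds.
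\end{proof}

\section{Remarks on the optimal constant}\label{sec:remarks}

We have determined the order of magnitude of $d(C)$, and its exact value for $C\le9+4\sqrt2$. We have not determined $\lim d(C)/\sqrt C$, for which our two bounds differ by a factor of about $1.2$.

We conjecture that the polynomials $S_n$ are extremal, meaning that every Laurent polynomial of rank at least $n$ with algebraic integer coefficients has house at least $\kappa_n$. By Lemma~\ref{L:d} and \eqref{eq:derived}, this would give
\[
d(C)=\max\{n:\kappa_n^2\le C\},\qquad t_k=\kappa_{k+1}.
\]
Corollary~\ref{C:rank} proves the conjecture for $n\le4$.

The first step in the proof of Lemma~\ref{L:small} works in every rank. It reduces the conjecture to supports whose coordinate matrix is totally unimodular. One difficulty is that the $S_n$ are not the only polynomials whose house is smaller than their rank. For example, let $M$ be a $4\times4$ matrix with zero diagonal, other entries $\pm1$, and $MM^{T}=3I$. Then $\sum M_{ij}x_iy_j$ has rank $7$ and house at most $4\sqrt3\approx6.93$, while $\kappa_7\approx6.66$.

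\end{document}
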